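\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\X}{{\cal X}_h}
\newcommand{\F}{{\cal F}}
\newcommand{\dv}{{\rm div}}
\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{theo}{Theorem}[section]
\newenvironment{demo}[1][Proof]{\par\noindent{\it #1.--}\ }
  {\hfill$\square$\par\medskip}

\begin{document}

\title{An explicit escape function\\
for Morse-Smale Hamiltonians of degree $0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This note gives a short proof of the main theorem of Colin de Verdi\`ere's
paper \cite{CdV} on pseudo-differential operators of degree $0$. These
operators serve as models for forced internal waves, see \cite{CSR,DZ}.
Let $h$ be the principal symbol of such an operator on a closed manifold $M$.
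The description of the waves in \cite{CdV} rests on an {\it escape function}:
a function, homogeneous of degree $1$, which grows at a definite rate along
the Hamiltonian flow in $\{h=0\}$. Theorem 6.1 of \cite{CdV} asserts that
there is one when $M$ is a surface and the foliation induced at infinity is
Morse-Smale. It also identifies the sink $K_+$ and the source $K_-$ of that
foliation. We show that one can simply take
\begin{equation}\label{equ:k}
k_T(z):=\int_0^T \big(\,|\psi_t z|-|\psi_{-t}z|\,\big)\,dt ~,
\end{equation}
where $|z|$ is the length of the covector $z$, $\psi_t$ is the flow of the
rescaled Hamiltonian field $|z|\X$, and $T$ is large.

What is gained over the earlier proofs? In \cite{CdV}, one first shows that
$K_+$ is an attractor and patches together vector fields of negative
divergence along the separatrices. This gives an escape function near $K_+$,
and likewise near $K_-$; the two are then propagated by the flow and glued.
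The existence statement is also a form of Giroux's theorem \cite{Gi91} on
convex surfaces in contact manifolds (see Remark \ref{rem:contact}). Giroux's
proof, and its extension to all dimensions by Breen \cite{Br}, assemble
neighbourhoods of the singular points, the cycles and their invariant
manifolds. The shortest argument that we know, due to Salamon and presented by
Eliashberg and Pancholi \cite[Lemma 3.10]{EP}, is a formula in terms of a
Lyapunov function. That function is built by induction over the stable
manifolds, and cycles are excluded. The proof below needs no local model,
cut-off, gluing or induction. The Morse-Smale assumption serves to check, one
orbit at a time, that $\psi_t$ has no bounded orbit. The properties of $K_\pm$
are read off from $k_T$ afterwards.

The tool is classical in another context. That the absence of bounded orbits
of a linear flow forces uniform growth in the past or in the future is the
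starting point of the works of Sacker and Sell, Selgrade and Ma\~n\'e
\cite{SS,Se,Ma}, see also \cite{CFS}. Formula (\ref{equ:k}) is a continuous
time analogue of the sums from which Lewowicz \cite{Le} obtains Lyapunov
quadratic forms. Averaging along the flow is also a usual ingredient in
constructions of escape functions, see for instance \cite{FS}. Our
contribution is the observation that this single average proves the theorem.
The identity (\ref{equ:div}), and the idea of recovering the attractor and its
weak hyperbolicity from an escape function, come from Section 3 of \cite{CdV}.
We prove again what we need and use no result of that paper.

The rescaled flow is described in Section \ref{sec:flow}. In Section
\ref{sec:escape} we show, in any dimension, that $k_T$ is an escape function
when no orbit is bounded. The main result, Theorem \ref{theo:main}, is stated
and proved in Section \ref{sec:2D}. An Appendix recalls a few textbook facts
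on flows.

\section{Hamiltonian of degree 0: the rescaled flow}\label{sec:flow}

Let $M$ be a closed manifold of dimension $n\geq 2$ and let
$h:T^\star M\setminus 0\to\R$ be smooth and positively homogeneous of degree
$0$. Its Hamiltonian field is
$\X=\partial_p h\,\partial_q-\partial_q h\,\partial_p$, so that
$\X k=\{h,k\}$. We assume that $dh$ does not vanish on $\Sigma_0:=h^{-1}(0)$.

Fix a Riemannian metric on $M$ and write $\rho=|z|$ for the length of a
covector. The closed manifold $Z_0:=\Sigma_0/\R^+$ is identified with
$\Sigma_0\cap\{\rho=1\}$, and points of $\Sigma_0$ are written
$z=(\rho,\theta)$ with $\theta\in Z_0$. The field $Y:=\rho\X$ on $\Sigma_0$ is
invariant under dilations, hence
\[ Y=a(\theta)\,\rho\partial_\rho+W \]
for a smooth function $a$ and a smooth vector field $W$ on $Z_0$. The oriented
singular foliation $\F$ is the one generated by $W$. If $\phi_t$ is the flow
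of $W$, the flow of $Y$ is
\begin{equation}\label{equ:flow}
\psi_t(\rho,\theta)=\Big(\rho\,\exp\int_0^t a(\phi_s\theta)\,ds~,~
\phi_t\theta\Big)~.
\end{equation}
It is complete and commutes with dilations.

The Liouville measure $|dq\,dp/dh|$ of $\Sigma_0$ is homogeneous of degree
$n$, so it equals $\rho^{n-1}d\rho\,d\mu$ for a smooth positive density $\mu$
on $Z_0$. Its invariance under $\X=a\partial_\rho+\rho^{-1}W$ reads
\begin{equation}\label{equ:div}
(n-1)\,a=-\dv_\mu W~.
\end{equation}

\section{Escape functions}\label{sec:escape}

\begin{defi}
An {\rm escape function} is a smooth function $k$ on $\Sigma_0$, positively
homogeneous of degree $1$, such that $\{h,k\}\geq\delta$ on $\Sigma_0$ for
some $\delta>0$. Equivalently, $Yk\geq\delta\rho$.
\end{defi}

\begin{theo}\label{theo:escape}
Assume that $\sup_{t\in\R}|\psi_tz|=+\infty$ for every $z\in\Sigma_0$. Then,
for all large $T$, the function $k_T$ given by (\ref{equ:k}) is an escape
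function, with $\{h,k_T\}\geq 1$.
\end{theo}

\begin{demo}
The function $k_T$ is smooth and homogeneous of degree $1$. Differentiating
along the flow gives
\[ Yk_T(z)=\int_0^T\frac{d}{dt}\big(|\psi_tz|+|\psi_{-t}z|\big)\,dt
=|\psi_Tz|+|\psi_{-T}z|-2|z|~. \]
It is therefore enough to show that one of the two numbers $|\psi_{\pm T}z|$
is at least $3|z|$.

Put $m_T(z):=\max_{|t|\leq T}|\psi_tz|/|z|$. These are continuous functions on
the compact manifold $Z_0$, and they increase to $+\infty$ with $T$. The
convergence is uniform, because for each $R$ the open sets $\{m_T>R\}$ increase
and cover $Z_0$. Fix $\tau$ such that $m_\tau>1$ everywhere, put
$C:=\max m_\tau$, and take $T$ so large that $m_T\geq 3C$ everywhere.

Given $z$, let $s$ be a point of $[-T,T]$ where $t\mapsto|\psi_tz|$ is
largest. Since $m_\tau(\psi_sz)>1$, a larger value is taken on
$[s-\tau,s+\tau]$. This interval is thus not contained in $[-T,T]$, so it
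contains $T$ or $-T$. By the choice of $T$ and of $C$,
\[ 3C|z|\leq|\psi_sz|\leq C\max\big(|\psi_Tz|,|\psi_{-T}z|\big)~, \]
which is the required inequality.
\end{demo}

\begin{rem}\label{rem:converse}
The assumption is also necessary, although we will not need this. An escape
function $k$ is bounded on a bounded orbit, so $Yk\geq\delta\rho$ gives
$\int_\R|\psi_tz|\,dt<\infty$. Then $k(\psi_tz)$ tends to $0$ along two
sequences of times going to $-\infty$ and to $+\infty$. This is impossible for
a strictly increasing function.
\end{rem}

\section{The 2D case}\label{sec:2D}

From now on $n=2$, so that $Z_0$ is a closed surface and $a=-\dv_\mu W$.

\subsection{Morse-Smale foliations}

We use the notions of \cite{CdV}. A {\it critical element} is a singular point
or a cycle of $W$.

\begin{defi}
The foliation $\F$ is {\rm Morse-Smale} if the non-wandering set of $W$ is a
union of hyperbolic critical elements and no regular leaf has saddles as both
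of its limits. A saddle is {\rm weakly stable (ws)} or {\rm weakly unstable
(wu)} when the linearization of $W$ at that point has negative or positive
trace respectively.
\end{defi}

\begin{defi}
A compact invariant set $K$ is an {\rm attractor} if
$K=\cap_{t\geq0}\phi_t(U)$ for some open neighbourhood $U$ of $K$, and a
{\rm repellor} if it is an attractor for $-W$. A {\rm simple structure}
consists of an attractor $K_+$ and a repellor $K_-$, disjoint, such that every
leaf outside $K_+\cup K_-$ tends to $K_+$ in the future and to $K_-$ in the
past. It is {\rm weakly hyperbolic} if some generator of $\F$ has negative
divergence near $K_+$ for some smooth positive density, and the same holds
near $K_-$ with positive divergence.
\end{defi}

In \cite{CdV} the sets $K_\pm$ are characterized in two ways: by the
incomplete Hamiltonian trajectories, and as the unique weakly hyperbolic simple
structure. Our statement covers both.

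\begin{theo}\label{theo:main}
Assume that $n=2$ and that $\F$ is Morse-Smale. Let $K_+$ consist of the
attracting points, the attracting cycles and the unstable manifolds of the
ws-saddles. Let $K_-$ consist of the repelling points, the repelling cycles
and the stable manifolds of the wu-saddles. Then:
\begin{enumerate}
\item There exists an escape function, namely $k_T$ for any large $T$.
\item The trajectory of $\X$ through $z=(\rho,\theta)$ is incomplete in the
past if and only if $\theta\in K_+$, and in the future if and only if
$\theta\in K_-$. In both cases it reaches the zero section in finite time.
\item The pair $(K_+,K_-)$ is a weakly hyperbolic simple structure, and it is
the only one.
\end{enumerate}
\end{theo}

\subsection{Existence of an escape function}

\begin{demo}[Proof of item 1]
For a critical element $\gamma$, let $\lambda(\gamma)$ be the time average of
$a=-\dv_\mu W$ on $\gamma$. By Appendix \ref{app:div}, $\lambda>0$ for
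attracting elements and ws-saddles, and $\lambda<0$ for repelling elements and
wu-saddles. We call these elements {\it positive} and {\it negative}
respectively. There is no other case: at a saddle of trace zero both $W$ and
$a$ would vanish, and so would $dh$.

Each leaf tends to a critical element in the past and in the future (Appendix
\ref{app:lim}). An attracting element is the past limit of its own points
only. Hence $K_+$ is the set of points whose past limit is positive.
Similarly, $K_-$ is the set of points whose future limit is negative. These
two sets are disjoint. Indeed, an attracting element does not meet $K_-$ and a
repelling one does not meet $K_+$, so a common point would lie on a leaf going
from a ws-saddle to a wu-saddle.

If $\phi_t\theta$ tends to $\gamma$ as $t\to+\infty$ or as $t\to-\infty$, then
$t^{-1}\log|\psi_tz|$ tends to $\lambda(\gamma)$ in the same limit, by
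(\ref{equ:flow}) and Appendix \ref{app:lim}. Therefore
\begin{equation}\label{equ:dich}
\mbox{as } t\to\mp\infty,\qquad |\psi_tz|\to
\begin{cases}
0\ \mbox{ exponentially} & \mbox{if }\theta\in K_\pm~,\\
+\infty & \mbox{if }\theta\notin K_\pm~.
\end{cases}
\end{equation}
No $\theta$ belongs to both $K_+$ and $K_-$, so every orbit of $Y$ is
unbounded and Theorem \ref{theo:escape} applies.
\end{demo}

\subsection{The sink and the source}

\begin{demo}[Proof of item 2]
The maximal trajectory of $\X$ through $z$ is the orbit $\psi_tz$ run with the
time $\int_0^t|\psi_sz|\,ds$. The claim is then immediate from
(\ref{equ:dich}).
\end{demo}

\begin{demo}[Proof of item 3]
Write $k:=k_T=\rho f(\theta)$, with $Yk\geq\rho$. We apply (\ref{equ:dich}) to
the strictly increasing function $t\mapsto k(\psi_tz)$. If $\theta\in K_+$, it
tends to $0$ as $t\to-\infty$, so it is always positive. If
$\theta\notin K_+$, its derivative tends to $+\infty$ as $t\to-\infty$, so the
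function tends to $-\infty$. Hence
\[ K_+=\bigcap_{t\geq0}\phi_t\big(\{f>0\}\big)
      =\bigcap_{t\geq0}\phi_t\big(\{f\geq0\}\big)~, \]
and the invariant set $K_+$ is compact and is an attractor. Reversing time,
$K_-$ is a repellor contained in $\{f<0\}$. Any other leaf has a positive
future limit, which lies in $K_+$, and a negative past limit, which lies in
$K_-$. So $(K_+,K_-)$ is a simple structure. It is weakly hyperbolic because,
on $\{f\neq0\}$,
\[ \dv_{\mu/|f|}W=-a-\frac{Wf}{f}=-\frac{\{h,k\}}{f}~. \]

Let $(K'_+,K'_-)$ be any weakly hyperbolic simple structure. By Appendix
\ref{app:div}, the critical elements in $K'_+$ are positive and those in
$K'_-$ are negative. The past limit of a point lies in $K'_+$ if the point
does, and in $K'_-$ otherwise. Thus $K'_+$ is the set of points whose past
limit is positive, that is $K'_+=K_+$. In the same way $K'_-=K_-$.
\end{demo}

\begin{rem}\label{rem:contact}
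The foliation $\F$ is the characteristic foliation of the surface $Z_0$ in the
contact manifold $S^\star M$. The inequality
$\{h,\rho f\}=Wf-f\,\dv_\mu W>0$ is Giroux's condition for this surface to be
convex \cite{Gi91}. The only saddle connections that we had to exclude go from
a ws-saddle to a wu-saddle. They are the retrograde connections of
\cite{Gi00}. Such a leaf lifts to a bounded orbit of $Y$, so by Remark
\ref{rem:converse} it does prevent the existence of an escape function.
\end{rem}

\appendix
\section{Appendix: flows on closed surfaces}

\subsection{Divergences}\label{app:div}

For a positive function $g$, one has $\dv_{g\mu}W=\dv_\mu W+Wg/g$. At a
singular point, $\dv_\mu W$ is the trace of the linearization of $W$. On a
cycle of period $P$, Liouville's formula says that
$\exp\int_0^P(\dv_\mu W)(\phi_s\theta)\,ds$ is the modulus of the derivative
of the Poincar\'e map. In particular, the sign of the average divergence on a
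critical element depends neither on the density nor on the generator of $\F$.

\subsection{Limit sets and time averages}\label{app:lim}

A Morse-Smale foliation has finitely many critical elements. This is usually
part of the definition, and it follows from the one given above. Indeed, the
non-wandering set is compact, and hyperbolic elements could accumulate only at
a saddle. They would then accumulate at a regular point of a separatrix, which
would be non-wandering without being periodic. The past and future limit sets
of a leaf are connected, invariant and non-wandering, so each of them is a
single critical element.

Assume that $\phi_t\theta\to\gamma$ as $t\to+\infty$ or as $t\to-\infty$. Let
$P$ be the period of $\gamma$, with $P=1$ if $\gamma$ is a point. The function
$b:=P^{-1}\int_0^Pa\circ\phi_u\,du$ is continuous and equals $\lambda(\gamma)$
on $\gamma$, so $b(\phi_t\theta)\to\lambda(\gamma)$. Since
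$\int_0^t(a-b)(\phi_s\theta)\,ds$ is bounded by $P\max|a|$, we get
$t^{-1}\int_0^ta(\phi_s\theta)\,ds\to\lambda(\gamma)$.

\end{document}
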